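# Short proofs for geodetic sets on interval and chordal graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Chakraborty, Das, Foucaud, Gahlawat and Lajou proved that Minimum Geodetic Set is fixed-parameter tractable on chordal graphs parameterized by treewidth, and that it is NP-hard on interval graphs with no induced $K_{1,5}$. We give short, self-contained proofs of both theorems. The main simplification is in the hardness proof. We add a few short intervals to a power of a path, where lying on a shortest path is an arithmetic condition on endpoints, and reduce from Vertex Cover. The resulting graphs have no induced $K_{1,4}$, which is best possible unless P = NP. The same reduction excludes $2^{o(n)}$-time algorithms on interval graphs under the Exponential Time Hypothesis.

## 1 Introduction

Given vertices $u,v$ of a graph $G$, write $I(u,v)$ for the union of the vertex sets of all shortest $u$–$v$ paths. The pair $u,v$ *covers* the vertices of $I(u,v)$. A set $S\subseteq V(G)$ is *geodetic* if each vertex of $G$ is covered by two, possibly equal, members of $S$. The least size of such a set is the *geodetic number* $g(G)$. Minimum Geodetic Set, which goes back to Harary, Loukakis and Tsouros [11], asks for a geodetic set of that size.

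The problem is NP-hard on chordal graphs, but polynomial on split graphs [7] and on proper interval graphs [8]. It is W[1]-hard for the combination of solution size, pathwidth and feedback vertex number [14], and NP-hard even at constant pathwidth [16]. It becomes fixed-parameter tractable when treewidth is combined with diameter [9]. Ekim et al. [8] left its complexity on interval graphs open. Chakraborty, Das, Foucaud, Gahlawat and Lajou [4], in work first announced in [5], settled this question and also gave a parameterized algorithm for chordal graphs.

**Our results.** We reprove the two theorems of [4], without relying on any of its lemmas. The first is the algorithm.

**Theorem 1** ([4]). *Given a chordal graph with $n$ vertices and treewidth $w$, a minimum geodetic set can be found in time $2^{2^{O(w)}}n$. For an interval graph, time $2^{O(w)}n$ suffices.*

Our tables store essentially the same information as those of [4], and Lemmas 4(a) and 6 have counterparts there. The saving comes from observing that coverage can always be detected at an edge of the clique tree. Three local conditions then replace the separate compatibility rules and correctness proofs for introduce, forget, join and root nodes.

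The second theorem is the hardness result. It is proved in [4] with $K_{1,5}$ in place of $K_{1,4}$.

**Theorem 2.** *Minimum Geodetic Set is NP-hard on interval graphs that have no induced $K_{1,4}$.*

Interval graphs with no induced $K_{1,3}$ are proper [15], so by [8] the star cannot be made smaller unless P = NP.

The proof in [4] reduces from 3-SAT. It maintains a growing family of parallel paths, called tracks, and fits implication, covering, insert and AND gadgets between them. We keep two of its ideas: intervals of length zero are forced into every solution, and shifted parallel paths carry information along the line. However, we include all integer shifts from the start. A single lemma (Lemma 9) then describes every set $I(u,v)$, and each edge of a Vertex Cover instance is encoded by one interval.

Chakraborty et al. also ask whether there is a subexponential algorithm on interval graphs. A change of spacing in our construction gives a conditional negative answer.

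**Corollary 3.** *Minimum Geodetic Set is NP-hard on interval graphs of diameter at most $8$. Under the Exponential Time Hypothesis (ETH), it cannot be solved on interval graphs in time $2^{o(n)}$, and hence not in time $2^{o(w)}n^{O(1)}$.*

**Structure of the paper.** Section 2 collects standard facts. Section 3 proves Theorem 1. Section 4, which is independent of Section 3, proves Theorem 2 and Corollary 3. Section 5 lists some questions.

## 2 Preliminaries

Graphs are finite and simple, and $d(u,v)$ denotes distance. Since components can be solved separately, we take inputs of Minimum Geodetic Set to be connected. A vertex whose neighbours form a clique is never an inner vertex of a shortest path, so it belongs to every geodetic set.

A *tree decomposition* of $G$ is a tree $T$ with a *bag* $\beta(t)\subseteq V(G)$ at each node, subject to two conditions. Each edge of $G$ lies in a bag, and the nodes whose bags contain a given vertex $x$ form a nonempty subtree $T_x$. A graph of treewidth $w$ has at most $wn$ edges and no clique with more than $w+1$ vertices.

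We use the following published results.

- A chordal graph on $n$ vertices has a tree decomposition with at most $n$ nodes whose bags are its maximal cliques, and one can be computed in linear time [1]. For an interval graph, such a decomposition in which $T$ is a path can be computed in linear time [3].
- Computing the size $\mathrm{vc}(F)$ of a minimum vertex cover of a graph $F$ is NP-hard [13]. Under ETH it cannot be done in time $2^{o(|V(F)|+|E(F)|)}$ ([12]; see also [6, Chapter 14]).

## 3 FPT algorithm for chordal graphs

Fix a decomposition $(T,\beta)$ of $G$ into cliques as above. Root it, at an end if $T$ is a path. By duplicating bags we may assume that every node has at most two children and that there are at most $2n$ nodes. Let $h(x)$ be the node of $T_x$ nearest to the root.

For an edge $st$ of $T$, the *$s$-side* is the component of $T-st$ containing $s$. Put
$$X_{st}=\beta(s)\cap\beta(t),\qquad V_{st}=\{x\in V(G): h(x)\text{ is on the $s$-side}\}.$$
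As in any tree decomposition, every path of $G$ from a bag on the $s$-side to a bag on the $t$-side meets $X_{st}$. In particular, $X_{st}\neq\emptyset$.

### 3.1 Geodetic sets and clique cutsets

For a nonempty clique $X$ and a vertex $u$, let $X[u]$ be the set of vertices of $X$ nearest to $u$. All other vertices of $X$ are exactly one step farther from $u$. Define two operations on sets:
$$A*B=\begin{cases}A\cap B&\text{if }A\cap B\neq\emptyset,\\ A\cup B&\text{otherwise,}\end{cases}
\qquad
A|X=\begin{cases}A\cap X&\text{if }A\cap X\neq\emptyset,\\ X&\text{otherwise.}\end{cases}$$
For families of sets, let $\mathcal A*\mathcal B$ be the union of the sets $A*B$ over all $A\in\mathcal A$ and $B\in\mathcal B$.

**Lemma 4.** *Let $u,v\in V(G)$.*

*(a) If $u\in V_{st}$ and $v\in V_{ts}$, then $I(u,v)\cap X_{st}=X_{st}[u]*X_{st}[v]$.*

*(b) If $x\in I(u,v)\setminus\{u,v\}$, then $T$ has an edge $st$ with $u\in V_{st}$, $v\in V_{ts}$ and $x\in X_{st}$.*

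*Proof.* (a) Write $X=X_{st}$. Every $u$–$v$ path meets $X$, so $I(u,v)\cap X$ consists of the vertices $x\in X$ that minimize $d(u,x)+d(x,v)$. Up to an additive constant, this sum counts how many of $X[u]$ and $X[v]$ miss $x$. The minimizers therefore form $X[u]*X[v]$.

(b) Take a shortest $u$–$v$ path through $x$. Let $T'$ be the union of the trees $T_y$ over the vertices $y$ before $x$, and let $T''$ be the union over those after $x$. Both are subtrees of $T$. They are disjoint, because the path is induced and the bags are cliques. The subtree $T_x$ meets both, so it contains the path of $T$ joining them. Any edge of that path separates $h(u)\in T'$ from $h(v)\in T''$, and both of its bags contain $x$. ∎

### 3.2 The algorithm

A *label* of a node $s$ consists of a set $S_s\subseteq h^{-1}(s)$, a set $C_s\subseteq\beta(s)$ and, if $s$ has a parent $t$, two families $\mathcal A_{st},\mathcal A_{ts}$ of subsets of $X_{st}$. Each set $S\subseteq V(G)$ *induces* a labelling of $T$ as follows:

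- $S_s=S\cap h^{-1}(s)$;
- $\mathcal A_{st}=\{X_{st}[u]:u\in S\cap V_{st}\}$ for all adjacent nodes $s,t$;
- $C_s$ consists of the vertices of $\beta(s)$ that lie in $\mathcal A_{tt'}*\mathcal A_{t't}$ for some edge $tt'$ of the subtree rooted at $s$.

We impose three conditions at each node $s$, where the first is required for every neighbour $t$ of $s$:
$$\mathcal A_{st}=\bigl\{\{u\}|X_{st}: u\in S_s\bigr\}\ \cup\bigcup_{r\in N_T(s)\setminus\{t\}}\bigl\{A|X_{st}:A\in\mathcal A_{rs}\bigr\},\tag{1}$$
$$C_s=\beta(s)\cap\bigcup_{r\text{ child of }s}\bigl(C_r\cup(\mathcal A_{rs}*\mathcal A_{sr})\bigr),\tag{2}$$
$$h^{-1}(s)\subseteq S_s\cup C_s.\tag{3}$$

**Lemma 5.** *A labelling satisfies (1)–(3) at every node if and only if it is induced by a geodetic set.*

*Proof.* We first check that every induced labelling satisfies (1) and (2). The set $V_{st}$ is the union of $h^{-1}(s)$ and the sets $V_{rs}$ for the neighbours $r\ne t$ of $s$. If $h(u)=s$, then $\beta(s)[u]=\{u\}$. If $u\in V_{rs}$, then every path from $u$ to $\beta(s)$ meets its subset $X_{rs}$, so $\beta(s)[u]=X_{rs}[u]$. In both cases $X_{st}[u]=\beta(s)[u]\,|\,X_{st}$, because the distances from $u$ to the vertices of $\beta(s)$ take at most two values. This gives (1). Equation (2) holds because a vertex of $\beta(s)$ that occurs in the subtree of a child $r$ also lies in $\beta(r)$.

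Conversely, once the sets $S_s$ are fixed, (1) determines each $\mathcal A_{st}$ by induction on the size of the $s$-side. Then (2) determines each $C_s$ from the leaves upwards. So every labelling satisfying (1) and (2) is induced by $S=\bigcup_s S_s$.

Finally, by Lemma 4, a vertex $x\notin S$ is covered by $S$ exactly when $x\in\mathcal A_{tt'}*\mathcal A_{t't}$ for some edge $tt'$. Such an edge belongs to $T_x$, and so to the subtree rooted at $h(x)$. Thus $x$ is covered exactly when $x\in C_{h(x)}$, and (3) holds everywhere exactly when $S$ is geodetic. ∎

It remains to minimize $\sum_s|S_s|$ subject to (1)–(3). The conditions at $s$ involve only the labels of $s$ and its children. For a label $\lambda$ of $s$, compute from the leaves upwards
$$\mathrm{opt}(s,\lambda)=|S_s|+\min\sum_{r\text{ child of }s}\mathrm{opt}(r,\lambda_r).$$
The minimum ranges over the choices of labels $\lambda_r$ that, together with $\lambda$, satisfy the conditions at $s$. It is $\infty$ if there is no such choice. By Lemma 5, the least value at the root is $g(G)$, and backtracking gives a minimum geodetic set.

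With at most $M$ labels per node, this takes time $M^3\,2^{O(w)}n$. Bags have at most $w+1$ vertices, so $M=2^{2^{O(w)}}$. This proves the first part of Theorem 1.

### 3.3 The case of interval graphs

Suppose that $T$ is a path, and let $st$ be an edge. Traverse $T$ from its end on the $s$-side, and order the vertices of $G$ by first appearance, breaking ties in a fixed way. Let $\mathcal F_{st}$ consist of the singletons and the nonempty initial segments of $X_{st}$ in this order. Then $|\mathcal F_{st}|\le 2(w+1)$.

**Lemma 6.** *In every induced labelling, $\mathcal A_{st}\subseteq\mathcal F_{st}$.*

*Proof.* We use induction along the traversal. If a node $r$ immediately precedes $s$, then $X_{rs}$ is an initial segment of $\beta(s)$, since the other vertices of $\beta(s)$ first appear at $s$. Hence each set $\{u\}$ or $A$ on the right of (1) is a singleton or an initial segment of $\beta(s)$. The operation $|X_{st}$ sends every such set into $\mathcal F_{st}$. ∎

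We may therefore discard all labels in which some $\mathcal A_{st}$ is not contained in $\mathcal F_{st}$. This leaves $M=2^{O(w)}$ labels per node and completes the proof of Theorem 1.

## 4 Hardness for interval graphs

### 4.1 Overview of the reduction

We first turn a Vertex Cover instance into a graph $H$ with two vertex numberings, such that the ends of each edge are consecutive in one of them. Finding a vertex cover of $H$ is a special case of 2-Track Hitting Set, which Bonnet and Miltzow [2] used as an intermediate problem for art gallery problems. We use none of their results. This first step is the familiar splitting of vertices used to reduce degrees (compare [10]).

Next we lay down all integer intervals of one length $N$ along a segment, and add some shorter intervals. In the resulting graph, a selected interval acts to its left through the residue modulo $N$ of its left endpoint, and to its right through the residue of its right endpoint. A single interval can therefore represent a vertex of $H$ in both numberings. We test the edges of the first numbering on its left, and those of the second on its right.

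### 4.2 Notation

Intervals are closed and have integer endpoints. We identify them with the vertices of their intersection graph. The left and right endpoints of $u$ are $\ell(u)$ and $r(u)$. A *point interval* has length zero. Its neighbours share a point, so it lies in every geodetic set. All congruences are modulo $N$.

### 4.3 Construction of the graph $H$

Let $F$ be a graph with $m\ge1$ edges and no isolated vertex. Replace each vertex $v$ by a path $P_v$ on $2\deg(v)-1$ vertices. Call the first, third, fifth, … vertices of $P_v$ its *ports*, and assign one port to each edge at $v$. For each edge of $F$, join its two ports.

Call the resulting graph $H$. From now on, $n=|V(H)|\le4m$. Let $E_a$ be the set of edges of the paths $P_v$, and let $E_b$ be the matching formed by the remaining edges.

**Lemma 7.** $\mathrm{vc}(H)=\mathrm{vc}(F)+\sum_{v\in V(F)}(\deg(v)-1)$.

*Proof.* Given a vertex cover of $F$, take the $\deg(v)$ ports of $P_v$ for each $v$ in the cover, and the $\deg(v)-1$ non-ports for every other $v$. This is a vertex cover of $H$.

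Conversely, deleting any one port from $P_v$ leaves a graph with a perfect matching of $\deg(v)-1$ edges. So a vertex cover of $H$ has at least $\deg(v)-1$ vertices in $P_v$, and at least $\deg(v)$ if it contains a port of $P_v$. The vertices $v$ for which it contains a port form a vertex cover of $F$. ∎

Since $E_a$ and $E_b$ each form a union of disjoint paths, we can choose bijections
$$a:V(H)\to\{-n,\dots,-1\},\qquad b:V(H)\to\{1,\dots,n\}$$
such that the ends of each edge of $E_a$ have consecutive $a$-values, and the ends of each edge of $E_b$ have consecutive $b$-values.

### 4.4 Construction of the intervals

Put $N=4n+2$, so that $-2n,\dots,2n+1$ represent each residue once. An integer is an *$a$-point of $x\in V(H)$* if it is congruent to $2a(x)$ or $2a(x)+1$. It is a *$b$-point of $x$* if it is congruent to $2b(x)$ or $2b(x)+1$. No integer plays two of these roles, and integers congruent to $0$ or $1$ play none.

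The *short intervals* come in seven groups. Before translation, they are the following subintervals of $[-2n,2n+1]$.

| Group | Name | Interval | One for each |
|---|---|---|---|
| 0 | $p$ | $[0,0]$ | |
| 1 | $p_x$ | $[2a(x),\,2a(x)]$ | $x\in V(H)$ |
| 2 | $z_e$ | $[2a(x),\,2a(y)+1]$ | $e=xy\in E_a$, where $a(y)=a(x)+1$ |
| 3 | $c_x$ | $[2a(x)+1,\,2b(x)]$ | $x\in V(H)$ |
| 4 | $z_e$ | $[2b(x),\,2b(y)+1]$ | $e=xy\in E_b$, where $b(y)=b(x)+1$ |
| 5 | $q_x$ | $[2b(x)+1,\,2b(x)+1]$ | $x\in V(H)$ |
| 6 | $q$ | $[1,1]$ | |

List them group by group, starting with $p$ in position $0$, and translate the interval in position $i$ by $2iN$. The names now refer to the translated intervals. Thus $p=[0,0]$ and $q=[L,L]$ for some $L\equiv1$. All short intervals lie in $[0,L]$, and each group lies strictly to the left of the later groups.

Finally, add the *long intervals* $[i,i+N]$ for all integers $i$ with $-N<i<L$. Let $G$ be the intersection graph of the short and long intervals. Let $Z$ be the set of its $2n+2$ point intervals, namely $p$, $q$ and all $p_x$ and $q_x$.

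### 4.5 Proofs

**Lemma 8.** *The graph $G$ has $O(n^2)$ vertices and no induced $K_{1,4}$.*

*Proof.* There are $O(n)$ short intervals, so $L=O(n^2)$. This gives the bound on the order.

Any two short intervals are at least $2N-(4n+1)>N$ apart, so no interval contains two of them. If an interval met four pairwise disjoint intervals, the middle two would lie in its interior. Both would have length less than $N$ and so be short, a contradiction. ∎

The next lemma describes all coverage in $G$.

**Lemma 9.** *Let $u,v,z$ be intervals with $\ell(u)\le\ell(v)$ and $z\notin\{u,v\}$. Then $z\in I(u,v)$ if and only if $z$ contains integers $s,t$ such that*
$$r(u)\le s<t\le\ell(v),\qquad s\equiv r(u),\qquad t\equiv\ell(v).$$

*Proof.* If $u$ and $v$ intersect, both statements are false. So assume that $\delta=\ell(v)-r(u)>0$, and note that $0\le r(u)<\ell(v)\le L$. The inner intervals of a $u$–$v$ path cover the gap between $u$ and $v$, and each has length at most $N$. Hence there are at least $k=\lceil\delta/N\rceil$ of them. Long intervals laid end to end from $r(u)$ attain this bound, so shortest $u$–$v$ paths have exactly $k$ inner vertices.

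Suppose that $z$ lies on such a path, with $i$ inner vertices before it and $j$ after it. Put $s=r(u)+iN$ and $t=\ell(v)-jN$. Since all lengths are at most $N$, we have $\ell(z)\le s$ and $t\le r(z)$. Since $i+j=k-1<\delta/N$, we have $s<t$. So $s$ and $t$ are as required.

Conversely, given $s$ and $t$, write $s=r(u)+iN$ and $t=\ell(v)-jN$ with integers $i,j\ge0$. From $s<t$ we get $i+j+1\le k$. Tile $[r(u),s]$ with $i$ long intervals and $[t,\ell(v)]$ with $j$ long intervals. Together with $z$, they give a $u$–$v$ walk with at most $k$ inner vertices. This walk is a shortest path through $z$. ∎

#### 4.5.1 A vertex cover gives a geodetic set

**Lemma 10.** *If $C$ is a vertex cover of $H$, then $Z\cup\{c_x:x\in C\}$ is a geodetic set of $G$.*

*Proof.* By Lemma 9, the pair $p,q$ covers every interval containing $s$ and $s+1$ for some multiple $s$ of $N$ with $0\le s<L$. Each $c_x$ has this property, because before translation it contains $[0,1]$. So does each long interval $[i,i+N]$: take the multiple $s$ of $N$ in $[i,i+N-1]$. Since $-N<i\le L-1$ and $N$ divides $L-1$, we have $0\le s\le L-1$.

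Only the intervals $z_e$ remain. Let $x\in C$ be an end of $e$, and apply Lemma 9 again.

- If $e\in E_a$, then $z_e$ lies between $p_x$ and $c_x$. It contains integers $s,s+1$ with $s\equiv2a(x)\equiv r(p_x)$ and $s+1\equiv\ell(c_x)$. Hence $z_e\in I(p_x,c_x)$.
- If $e\in E_b$, then $z_e$ lies between $c_x$ and $q_x$. It contains integers $s,s+1$ with $s\equiv2b(x)\equiv r(c_x)$ and $s+1\equiv\ell(q_x)$. Hence $z_e\in I(c_x,q_x)$. ∎

#### 4.5.2 A geodetic set gives a vertex cover

**Lemma 11.** *If $S$ is a geodetic set of $G$, then $H$ has a vertex cover of size at most $|S|-|Z|$.*

*Proof.* Say that an interval $u$ *marks* $x\in V(H)$ if $\ell(u)$ is an $a$-point of $x$ or $r(u)$ is a $b$-point of $x$.

Each interval marks at most one vertex. Indeed, to mark two it would have to start at an $a$-point and end at a $b$-point. Long intervals and point intervals have congruent endpoints, and the endpoints of $z_e$ are both $a$-points or both $b$-points. This leaves the intervals $c_x$, and $c_x$ marks only $x$.

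Let $C$ be the set of vertices marked by members of $S\setminus Z$. As $Z\subseteq S$, we have $|C|\le|S|-|Z|$. We show that $C$ contains an end of every edge $e$ of $H$. If $z_e\in S$, then $z_e$ itself marks an end of $e$. Otherwise, $z_e\in I(u,v)$ for some $u,v\in S$ with $\ell(u)\le\ell(v)$, and Lemma 9 provides $s,t\in z_e$.

- If $e\in E_a$, then $t$ is an $a$-point of an end of $e$. Since $\ell(v)\equiv t$, the interval $v$ marks that end. The only members of $Z$ at $a$-points are the $p_x$. They lie to the left of $z_e$, whereas $\ell(v)\ge t$. So $v\notin Z$.
- If $e\in E_b$, then $s$ is a $b$-point of an end of $e$. Since $r(u)\equiv s$, the interval $u$ marks that end. The only members of $Z$ at $b$-points are the $q_x$. They lie to the right of $z_e$, whereas $r(u)\le s$. So $u\notin Z$. ∎

#### 4.5.3 Completion of the proofs

*Proof of Theorem 2.* By Lemma 8, the interval graph $G$ has no induced $K_{1,4}$ and can be built from $F$ in polynomial time. Lemmas 10 and 11 give $g(G)=\mathrm{vc}(H)+2n+2$. With Lemma 7, this becomes
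$$g(G)=\mathrm{vc}(F)+2m-|V(F)|+2n+2.\tag{4}$$
So computing $g(G)$ is NP-hard. ∎

*Proof of Corollary 3.* In Section 4.4, translate every interval of group $j$ by $jN$ instead, so that $L=6N+1$. The residues are unchanged. The short intervals still lie in $[0,L]$, and each group still lies strictly to the left of the later groups. Lemmas 9–11 use nothing else about the translations, so (4) still holds.

The graph now has $O(n)=O(m)$ vertices. By the first paragraph of the proof of Lemma 9, its diameter is at most $1+\lceil L/N\rceil=8$. An algorithm running in time $2^{o(|V(G)|)}$ would compute $\mathrm{vc}(F)$ in time $2^{o(m)}$, contradicting ETH. The last assertion follows because treewidth is less than the number of vertices. ∎

## 5 Conclusion

Theorem 2 and the algorithm of [8] determine the complexity of Minimum Geodetic Set on interval graphs with no induced $K_{1,k}$: it is polynomial for $k\le3$ and NP-hard for $k\ge4$. Corollary 3 shows that, under ETH, the exponent in the interval case of Theorem 1 is optimal up to a constant factor.

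Our instances have many forced vertices, so they do not answer the question from [4] of whether the problem is fixed-parameter tractable on interval graphs when parameterized by the geodetic number. It would also be interesting to know whether the double exponential in Theorem 1 is needed for chordal graphs, and whether the $2^{o(n)}$ lower bound persists when an induced star is forbidden.
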